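\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Critical exponents for sign-changing solutions of the Fujita equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
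$$\partial_tu=\Delta u+|u|^{p-1}u\quad\text{on }\R^N.$$
For $N=1$, Mizoguchi and Yanagida proved that the critical exponent for initial data with $k$ sign changes is $1+2/(k+1)$. We solve the corresponding problem for $N\geq2$, for data whose nodal set is any prescribed smooth hypersurface $\Sigma$. No symmetry is assumed. If $\Sigma$ is a hyperplane, then all solutions blow up if and only if $p\leq1+2/(N+1)$. Every other non-empty $\Sigma$ is the initial nodal set of a global solution, for every $p>1$. This includes spheres and families of parallel hyperplanes, for which the decay of the linear flow predicts a non-trivial blow-up range.
\end{abstract}

\section{Introduction and main results}

The study of critical exponents goes back to the work of Fujita \cite{Fujita} on the problem
\begin{equation}\label{eq}
\begin{split}
\partial_tu&=\Delta u+|u|^{p-1}u,\quad t>0,\ x\in\R^N,\\
u(0,x)&=u_0(x),
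\end{split}
\end{equation}
where $p>1$ and $u_0$ is bounded and continuous. He proved that all positive solutions blow up in finite time if $p<1+2/N$, and that some of them are global if $p>1+2/N$. Blow-up at $p=1+2/N$ was established in \cite{Haya} and \cite{KST}. Later developments are described in \cite{Levine}, \cite{DL} and \cite{QS}. We will use \eqref{eq} in its integral form
\begin{equation}\label{mild}
u(t,x)=\int_{\R^N}G(t,x-y)u_0(y)\,\d y+\int_0^t\int_{\R^N}G(t-s,x-y)F(u(s,y))\,\d y\,\d s,
\end{equation}
where $F(u):=|u|^{p-1}u$ and $G(t,x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. A solution is global if it is bounded on $[0,T]\times\R^N$ for every $T$.

Sign-changing global solutions exist also for $p\leq1+2/N$; the self-similar solutions of \cite{Weissler} and \cite{EK} are examples. The question is then which sign patterns of $u_0$ force blow-up. Mizoguchi and Yanagida \cite{MY1,MY2} answered it for $N=1$. If $u_0$ changes sign $k$ times, then the solution blows up when $p\leq1+2/(k+1)$, and for larger $p$ there are global solutions with such data. Their argument rests on the monotonicity of the number of zeros, which is not available for general data when $N\geq2$. The blow-up results that we know in higher dimensions need more than the sign of $u_0$. They assume antisymmetry, which reduces the problem to positive solutions in a cone \cite{Meier1,LM,TW}, or a negative weighted energy \cite{Kavian}, or they concern small multiples of a fixed function with a non-zero moment \cite{Dickstein,Ghoul}.

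Our purpose is to answer the question for $N\geq2$. Let $\Omega\subset\R^N$ be an open set which lies locally on one side of its $C^\infty$ boundary $\Sigma$. We assume that $\Sigma\neq\emptyset$, since the other case is Fujita's. It may be unbounded and may have any number of components. Let $\sigma$ be equal to $1$ in $\Omega$, to $0$ on $\Sigma$ and to $-1$ elsewhere. We consider all initial data with
\begin{equation}\label{sign}
\sgn u_0=\sigma .
\end{equation}
Every smooth sign-changing function having $0$ as a regular value satisfies \eqref{sign} for some such $\Omega$.

There is a natural guess for the critical exponent of this class. Suppose that a non-zero polynomial $P$ satisfies $\sigma P\geq0$, and let $d$ be the least possible degree. For rapidly decreasing data we have $\int Pu_0>0$, so some moment of order at most $d$ is non-zero. Hence $e^{t\Delta}u_0$ decays no faster than $t^{-(N+d)/2}$. Meier's rule \cite{Meier2}, which relates the critical exponent for positive solutions to the linear decay rate, then suggests the value
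\begin{equation}\label{guess}
1+\frac{2}{N+d}.
\end{equation}
This is Fujita's exponent when $d=0$, and it is the exponent of Mizoguchi and Yanagida when $N=1$. For $N\geq2$ we obtain the following picture.

\begin{itemize}
\item The guess \eqref{guess} is correct for $d=1$, that is, when $\Sigma$ is a hyperplane. The critical exponent itself belongs to the blow-up range.
\item In every other case there is no blow-up range at all. In particular, \eqref{guess} fails for all $d\geq2$.
\end{itemize}

We begin with the blow-up statement.

\begin{theorem}\label{thm-blowup}
Suppose that $\Sigma$ is a hyperplane and $1<p\leq1+2/(N+1)$. Then every solution of \eqref{eq} satisfying \eqref{sign} blows up in finite time.
\end{theorem}

For data which are odd with respect to $\Sigma$, this is the half-space result of \cite{Meier1} and \cite{LM}. A reflection argument removes the symmetry. The next theorem shows that the range is sharp.

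\begin{theorem}\label{thm-above}
Suppose that $p>1+2/(N+1)$. Then there is a Schwartz function $u_0$ satisfying \eqref{sign} for which the solution of \eqref{eq} is global.
\end{theorem}

Our main result says that the hyperplane is the only smooth nodal set which forces blow-up.

\begin{theorem}\label{thm-main}
Let $N\geq2$ and suppose that $\Sigma$ is not a hyperplane. Then for every $p>1$ there is a Schwartz function $u_0$ satisfying \eqref{sign} for which the solution of \eqref{eq} is global.
\end{theorem}

Taking for $\Omega$ a union of $k-1$ separated balls, we see that for all $k\geq2$ and $p>1$ there are global solutions whose data have exactly $k$ nodal domains. So the sequence of exponents in \cite{MY1,MY2} has no counterpart in terms of nodal domains. The case of $k\geq2$ hyperplanes orthogonal to the $x_1$-axis shows the contrast well. For $p\leq1+2/(k+1)$, data depending only on $x_1$ lead to blow-up by \cite{MY1,MY2}, while other data with exactly the same sign give global solutions. Nodal sets with singularities, such as intersecting hyperplanes, are not treated here.

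The difficulty in Theorem \ref{thm-main} lies in the algebraic case described above, where the sign condition prevents the moments of $u_0$ from vanishing. We concentrate $u_0$ near finitely many points of $\Sigma$. This makes the offending moments so small that the nonlinear term can cancel them, provided that it points in the right direction. Using the Borsuk--Ulam theorem and duality, we show that this can fail only if a polynomial $P$ with $\sigma P\geq0$ satisfies a certain identity along the chords of $\Sigma$. The identity forces the components of $\Sigma$ to be spheres or hyperplanes. Orthogonal polynomials on the ball then rule out the spheres.

The paper is arranged as follows. In Section \ref{sect-est} we prove weighted estimates for heat potentials and use them to construct global solutions. Theorems \ref{thm-blowup}, \ref{thm-above} and \ref{thm-main} are proved in Sections \ref{sect-1}, \ref{sect-2} and \ref{sect-3}. We write $f\lesssim g$ for $f\leq Cg$, where $C$ depends only on quantities that have already been fixed.

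\section{Some estimates}\label{sect-est}

We extend $G$ by zero to $t\leq0$. Points of $Q:=[0,\infty)\times\R^N$ are written $Z=(t,x)$, and
$$\varrho(Z):=(1+t+|x|^2)^{1/2}.$$
For a signed measure $\mu$ on $Q$, set
$$\cG\mu(Z):=\int_QG(Z-Z')\,\d\mu(Z').$$
Functions and measures on $\R^N$ are regarded as measures carried by $\{t=0\}$, and functions on $Q$ as densities. Thus \eqref{mild} reads $u=\cG(u_0+F(u))$.

Let $\cP_m$ be the space of real polynomials on $\R^N$ of degree at most $m$, and let $V$ be its dual. For $P\in\cP_m$, the function
$$\tilde P(t,x):=e^{-t\Delta}P(x)=\sum_{j\geq0}\frac{(-t)^j}{j!}\Delta^jP(x)$$
is the unique polynomial solution of $\partial_t\tilde P+\Delta\tilde P=0$ with $\tilde P(0,\cdot)=P$, and $|\tilde P|\lesssim\varrho^m$. If $\int\varrho^m\,\d|\mu|<\infty$, we define the moment vector $L\mu\in V$ by
$$\langle L\mu,P\rangle:=\int_Q\tilde P\,\d\mu .$$
The first lemma is a space-time form of the moment expansion of \cite{DZ}.

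\begin{lemma}\label{pointwise}
Suppose that $L\mu=0$. Writing $\varrho=\varrho(Z)$ and $\varrho'=\varrho(Z')$, we have
\begin{equation}\label{pt}
|\cG\mu(Z)|\lesssim\int_{\varrho'\leq\varrho/4}\frac{(\varrho')^{m+1}}{\varrho^{N+m+1}}\,\d|\mu|(Z')
+\int_{\varrho'>\varrho/4}\Big[G(Z-Z')+\frac{(\varrho')^{m}}{\varrho^{N+m}}\Big]\d|\mu|(Z').
\end{equation}
\end{lemma}

\begin{proof}
This is trivial if $\varrho<4$. Let $\varrho\geq4$, and let $\Pi$ be the Taylor polynomial of $Z'\mapsto G(Z-Z')$ at the origin of degree $m$, where the time variable has degree two. Each homogeneous part of $\Pi$ solves the backward heat equation. So $\Pi=\tilde P$ for some $P\in\cP_m$, and
$$\cG\mu(Z)=\int_Q\big[G(Z-Z')-\Pi(Z')\big]\,\d\mu(Z').$$
The function $G$ is smooth away from the origin and parabolically homogeneous of degree $-N$. By scaling, the bracket is $O((\varrho')^{m+1}\varrho^{-N-m-1})$ when $\varrho'\leq\varrho/4$, and $|\Pi(Z')|\lesssim(\varrho')^m\varrho^{-N-m}$ otherwise.
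\end{proof}

We will use two pairs of Banach spaces.

\begin{itemize}
\item[(A)] Let $p>1+2/(N+1)$. Take $m=0$, and $\gamma\in(N,N+1)$ with $\gamma(p-1)\geq2$. For functions $u$ on $Q$ and measures $\mu=h+f$, where $h$ is a function on $\R^N$ and $f$ is a function on $Q$, set
$$\|u\|_X:=\|\varrho^\gamma u\|_\infty,\qquad\|\mu\|_Y:=\|\varrho(0,\cdot)^\gamma h\|_\infty+\|\varrho^{\gamma+2}f\|_\infty .$$
\item[(B)] Let $p<1+2/N$. Take an integer $m$ with $(N+m)(p-1)>2$, and set
$$\|u\|_X:=\Big(\int_Q\varrho^m|u|^p\,\d Z\Big)^{1/p},\qquad\|\mu\|_Y:=\int_Q\varrho^m\,\d|\mu| .$$
\end{itemize}
In both settings $L$ is bounded on $Y$, and
\begin{equation}\label{lip}
\|F(u)-F(w)\|_Y\lesssim(\|u\|_X+\|w\|_X)^{p-1}\|u-w\|_X .
\end{equation}

\begin{proposition}\label{linear}
In both settings, $\|\cG\mu\|_X\lesssim\|\mu\|_Y$ whenever $L\mu=0$.
\end{proposition}

\begin{proof}
In setting (A), let $\|\mu\|_Y\leq1$. Then $|\mu|(\{R\leq\varrho'<2R\})\lesssim R^{N-\gamma}$. Since $N<\gamma<N+1$, summing over dyadic $R$ bounds the first and the last term of \eqref{pt} by $C\varrho^{-\gamma}$. The term containing $G$ is at most $(\varrho/4)^{-\gamma}+t(\varrho/4)^{-\gamma-2}\lesssim\varrho^{-\gamma}$.

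In setting (B), fix $Z'$ and put $R=\varrho(Z')$. Since $(N+m)p>N+m+2$ and $N(p-1)<2$, we have
\begin{align*}
\int_{\varrho\geq4R}\varrho^m\Big(\frac{R^{m+1}}{\varrho^{N+m+1}}\Big)^p\d Z+\int_{\varrho<4R}\varrho^mG(Z-Z')^p\,\d Z&\lesssim R^{m+2-N(p-1)}\leq R^{mp},\\
\int_Q\varrho^m\Big(\frac{R^m}{\varrho^{N+m}}\Big)^p\d Z&\lesssim R^{mp}.
\end{align*}
The result follows from \eqref{pt} and Minkowski's inequality.
\end{proof}

Fix a closed ball $B_0\subset\Omega$. No non-zero polynomial vanishes on $B_0$, so there is a linear map $J$ from $V$ into the smooth functions supported in $B_0$ such that $LJ$ is the identity. By Proposition \ref{linear}, the operator
$$\cS\mu:=\cG(\mu-JL\mu)$$
is bounded from $Y$ to $X$. The next proposition is a version of the Lyapunov--Perron construction of a stable manifold; compare \cite{Wayne}.

\begin{proposition}\label{fixed}
In both settings, let $h$ be a Schwartz function with $\|h\|_Y$ sufficiently small. Then there is $u\in X$ with
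\begin{equation}\label{close}
\|u\|_X\lesssim\|h\|_Y,\qquad\|u-\cS h\|_X\lesssim\|h\|_Y^p,
\end{equation}
which is a global solution of \eqref{eq} with initial value
\begin{equation}\label{datum}
u_0=h-JL\big(h+F(u)\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lip}, the map $u\mapsto\cS(h+F(u))$ is a contraction on the ball of radius $2\|\cS\|\|h\|_Y$ in $X$. Its fixed point satisfies \eqref{close}, and it solves \eqref{mild} with the Schwartz function \eqref{datum} as initial value.

In setting (A) the function $u$ is bounded. In setting (B), let $Q_T:=(0,T)\times\R^N$ and note that $u\in L^p(Q_T)$. If $u\in L^r(Q_T)$ with $r\geq p$, then Young's inequality in \eqref{mild} gives $u\in L^{\tilde r}(Q_T)$ whenever $0\leq p/r-1/\tilde r<2/(N+2)$. Since
$$\frac{p-1}{r}\leq\frac{p-1}{p}<\frac2{N+2},$$
each step lowers $1/r$ by a fixed amount. After finitely many steps, $u\in L^\infty(Q_T)$.
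\end{proof}

It remains to arrange that \eqref{datum} has the right sign. Let $\cC$ be the convex cone of Schwartz functions $g$ with $\sgn g=\sigma$. It is not empty: cover $\R^N\setminus\Sigma$ by countably many balls avoiding $\Sigma$, and add up bump functions of the appropriate signs with sufficiently small coefficients. Each $g\in\cC$ has a positive minimum on $B_0$, so
\begin{equation}\label{open}
g+Jk\in\cC\quad\text{for all sufficiently small }k\in V.
\end{equation}

\section{Proof of Theorem \ref{thm-blowup}}\label{sect-1}

We compare the solution with its reflection and then use the test function method of \cite{MP}.

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
We may take $\Omega=\{x_1>0\}$. Suppose that $u$ is global. Let $\bar x$ be the reflection of $x$ in $\Sigma$, and set
$$w(t,x):=\tfrac12\big(u(t,x)-u(t,\bar x)\big),\quad x\in\Omega.$$
Then $w$ vanishes on $\Sigma$ and is positive in $\Omega$ at $t=0$. It solves $\partial_tw-\Delta w=cw$, where $c$ is bounded on bounded time intervals, so $w\geq0$. Since $F(\xi)-F(\eta)\geq2^{1-p}(\xi-\eta)^p$ for $\xi\geq\eta$, we obtain
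\begin{equation}\label{super}
\partial_tw-\Delta w\geq w^p\quad\text{in }(0,\infty)\times\Omega .
\end{equation}

Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $p'=p/(p-1)$, put
$$\zeta_R:=\zeta\big((t+|x|^2)/R^2\big)^{2p'},\qquad A_R:=\{R^2\leq t+|x|^2\leq2R^2,\ t>0,\ x_1>0\}.$$
The derivative $\partial_{x_1}\zeta_R$ contains a factor $x_1$, so
$$|(\partial_t+\Delta)(x_1\zeta_R)|\lesssim R^{-2}x_1\zeta_R^{1/p}\mathbf 1_{A_R}.$$
We multiply \eqref{super} by $x_1\zeta_R$, integrate by parts and drop the non-negative initial term. H\"older's inequality then gives
$$\int_0^\infty\!\!\int_\Omega w^px_1\zeta_R\,\d x\,\d t\lesssim R^{(N+3)/p'-2}\Big(\iint_{A_R}w^px_1\zeta_R\,\d x\,\d t\Big)^{1/p}.$$
The exponent of $R$ is non-positive, so $w^px_1$ is integrable. The right-hand side therefore tends to zero as $R\to\infty$. Hence $w\equiv0$, a contradiction.
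\end{proof}

\section{Proof of Theorem \ref{thm-above}}\label{sect-2}

In this range only the mass has to be cancelled, and \eqref{sign} puts no restriction on it.

\begin{proof}[Proof of Theorem \ref{thm-above}]
We use setting (A). Adding a bump function of suitable sign to an element of $\cC$, we obtain $g\in\cC$ with $\int g=0$, that is, $Lg=0$. Apply Proposition \ref{fixed} to $h=\varepsilon g$. By \eqref{lip} and \eqref{close} we have $LF(u)=O(\varepsilon^p)$. So $u_0=\varepsilon(g+Jk_\varepsilon)$ with $k_\varepsilon\to0$ as $\varepsilon\to0$, and \eqref{open} shows that $u_0\in\cC$ for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sect-3}

In view of Theorem \ref{thm-above}, we assume in this section that $N\geq2$ and $p\leq1+2/(N+1)$. We use setting (B). Put
$$a:=\frac{N(p-1)}2\in(0,1),\qquad b:=2-a,\qquad\theta:=1-\frac1p\in\Big(0,\frac12\Big).$$
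Let $\cM$ be the space of finite linear combinations $\phi$ of Dirac masses at points of $\Sigma$ such that $L\phi=0$. For $\phi\in\cM$ we have $\cG\phi\in X$ by Proposition \ref{linear}, so we can define
$$B(\phi):=L\big(F(\cG\phi)\big)\in V .$$
To leading order, these are the moments which the nonlinear term creates from the datum $\phi$. Our goal is to find $\phi\in\cM$ and $g\in\cC$ with $Lg+B(\phi)=0$.

The obstruction is expressed by the following functions. For $P\in\cP_m$, set
\begin{equation}\label{U}
\begin{split}
U_P(z,s)&:=\sum_{j\geq0}\frac{s^j\,\Delta^jP(z)}{4^j\,j!\,(b)_j},\\
\Psi_P(y,y')&:=U_P\big(\theta y+(1-\theta)y',\ \theta^2|y-y'|^2\big),
\end{split}
\end{equation}
where $(b)_j=b(b+1)\cdots(b+j-1)$. The polynomial $U=U_P$ solves the Euler--Poisson--Darboux equation
\begin{equation}\label{EPD}
\Delta_zU=4s\,\partial_s^2U+4b\,\partial_sU,\qquad U(z,0)=P(z).
\end{equation}
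For $y\in\Sigma$, let $\cN_y$ be the space of those $P\in\cP_m$ for which the restriction of $\Psi_P(y,\cdot)$ to $\Sigma$ vanishes to infinite order at $y$. Let $\cN:=\bigcap_{y\in\Sigma}\cN_y$. Since $\Psi_P(y,y)=P(y)$, the elements of $\cN$ vanish on $\Sigma$.

\begin{lemma}\label{singular}
Let $\phi\in\cM$ and $P\in\cP_m$. Suppose that
\begin{equation}\label{annih}
\int_Q\tilde P\,|\cG\phi|^{p-1}\,\cG\psi\,\d Z=0\quad\text{for all }\psi\in\cM .
\end{equation}
Then $P\in\cN_y$ for every atom $y$ of $\phi$.
\end{lemma}

\begin{proof}
We may assume that the atom is the origin; let $c\neq0$ be its weight. Write $v=\cG\phi$. Since $|v|^{p-1}\lesssim t^{-a}$, the integral
$$I(y):=\int_0^1\!\!\int_{\R^N}\tilde P(t,x)|v(t,x)|^{p-1}G(t,x-y)\,\d x\,\d t$$
converges for every $y\in\R^N$.

\emph{Step 1: $I$ is smooth on $\Sigma$.} Choose points $\eta_j\in\Sigma$ such that the vectors $L\delta_{\eta_j}$ form a basis of the span of $\{L\delta_y:y\in\Sigma\}$. Then there are polynomials $\ell_j$ such that
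$$\psi_y:=\delta_y-\sum_j\ell_j(y)\delta_{\eta_j}\in\cM\quad\text{for all }y\in\Sigma.$$
Let $G_m(t,x,y)$ be $G(t,x-y)$ minus its Taylor polynomial of degree $m$ at $y=0$. For $t\geq1$, the function $v$, the function $G_m$ and all $y$-derivatives of $G_m$ are $O(\varrho^{-N-m-1})$, locally uniformly in $y$. Hence
$$A(y):=\int_1^\infty\!\!\int_{\R^N}\tilde P\,|v|^{p-1}G_m(t,x,y)\,\d x\,\d t$$
is smooth on $\R^N$. Since $\psi_y$ annihilates $\cP_m$, the identity \eqref{annih} with $\psi=\psi_y$ reads
$$I(y)+A(y)=\sum_j\ell_j(y)\big(I(\eta_j)+A(\eta_j)\big),\quad y\in\Sigma .$$
This proves the claim.

\emph{Step 2: the singularity of $I$ at the origin.} Choose $r>0$ such that $\phi$ has no other atom in $\{|x|\leq3r\}$. Since $p-1<1$, there is $c_0>0$ with
$$\big||v|^{p-1}-|c|^{p-1}G^{p-1}\big|\leq|v-cG|^{p-1}\lesssim e^{-c_0/t}\quad\text{for }|x|\leq2r,\ t\leq1.$$
For $|x|\geq2r$, $|y|\leq r$ and $t\leq1$, all $y$-derivatives of $G(t,x-y)$ are $O(e^{-|x|^2/20t})$. So replacing $v$ by $cG$ changes $I$ by a function which is smooth near the origin. Completing the square gives
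$$G(t,x)^{p-1}G(t,x-y)=p^{-N/2}(4\pi t)^{-a}e^{-\lambda/t}\,G\Big(\frac tp,\,x-\frac yp\Big),\qquad\lambda:=\frac{\theta|y|^2}4 .$$
Up to a smooth function and a non-zero constant factor, $I(y)$ therefore equals
$$\int_0^1t^{-a}e^{-\lambda/t}\big(e^{-\theta t\Delta}P\big)(y/p)\,\d t=\sum_j\frac{(-\theta)^j}{j!}(\Delta^jP)(y/p)\int_0^1t^{j-a}e^{-\lambda/t}\,\d t .$$
Since $a$ is not an integer, the series for the incomplete Gamma function shows that the last integral is $\Gamma(a-1-j)\lambda^{j+1-a}$ plus an entire function of $\lambda$. Also $\Gamma(a-1-j)=(-1)^j\Gamma(a-1)/(b)_j$. Comparing with \eqref{U}, we obtain near the origin
$$I(y)=c_1|y|^{2-2a}\,\Psi_P(0,y)+\text{a smooth function},\qquad c_1\neq0 .$$

\emph{Step 3.} Let $y(\tau)$ be a smooth curve in $\Sigma$ with $y(0)=0$ and $\dot y(0)\neq0$, and let $f(\tau)=\Psi_P(0,y(\tau))$. By the first two steps, $|\tau|^{2-2a}f(\tau)$ is smooth near $0$. If $f$ had a first non-zero Taylor term, of order $k$, then $|\tau|^{2-2a}\tau^k$ would be a monomial. This is impossible because $0<2-2a<2$. So $f$ vanishes to infinite order for every such curve, and $P\in\cN_0$.
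\end{proof}

The next lemma deals with spheres. The operator $\cD$ in its proof is the classical one for orthogonal polynomials on a ball \cite{DX}. It plays a similar role in the study of inertial waves in ellipsoids \cite{CV}.

\begin{lemma}\label{sphere}
Let $P\in\cP_m$ be non-zero. There is at most one sphere $S$ such that $\Psi_P=0$ on $S\times S$. If such a sphere has centre $x_0$ and radius $r$, then
\begin{equation}\label{orth}
\int_{\R^N}P(x)\,\big(r^2-|x-x_0|^2\big)\,\big(pr^2-|x-x_0|^2\big)_+^{1-a}\,\d x=0 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis is invariant under similarities, so in the first two steps we take $S$ to be the unit sphere.

\emph{Step 1: an invariance property.} For $y,y'\in S$, the arguments $z=\theta y+(1-\theta)y'$ and $s=\theta^2|y-y'|^2$ satisfy
$$\omega(z,s):=1-|z|^2-\frac{s}{p-1}=0,$$
and $z$ fills the shell $1-2\theta\leq|z|\leq1$. So $\Psi_P=0$ on $S\times S$ if and only if $U_P=\omega W$ for some polynomial $W$. Let $E:=z\cdot\nabla_z+2s\partial_s$, so that $E\omega=2(\omega-1)$. On $\{\omega=0\}$, the function $U=\omega W$ satisfies
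$$EU=-2W,\qquad E^2U=-4W-4EW,$$
and by \eqref{EPD} also
$$p\Delta_zU=\Delta_zU+(p-1)\big(4s\,\partial_s^2U+4b\,\partial_sU\big)=-(2N+4b)W-4EW .$$
Hence $p\Delta_zU-E^2U-(N+2-2a)EU$ vanishes on $\{\omega=0\}$. Since $U_{\Delta P}=\Delta_zU_P$ and $U_{x\cdot\nabla P}=EU_P$, this expression is $U_{\cD P}$, where
$$\cD:=p\Delta-(x\cdot\nabla)^2-(N+2-2a)\,x\cdot\nabla .$$
So $\cD P$ satisfies the same hypothesis as $P$. In particular, $\cD^jP=0$ on $S$ for all $j\geq0$.

\emph{Step 2: a representation of $P$.} Let $w:=(p-|x|^2)_+^{1-a}$. In the ball $|x|^2<p$ we have
$$\cD=w^{-1}\sum_{i,j}\partial_i\big(w\,(p\delta_{ij}-x_ix_j)\,\partial_j\big),$$
so $\cD$ is symmetric on polynomials in $L^2(w)$. It does not raise degrees. Hence it acts as the scalar $-n(n+N+2-2a)$ on the space $\mathcal V_n$ of polynomials in $\cP_n$ orthogonal to $\cP_{n-1}$. These scalars are distinct, so by Step 1 the component of $P$ in each $\mathcal V_n$ vanishes on $S$.

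Let $\cH_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$. Let $\pi_{\ell,k}$ be the monic orthogonal polynomial of degree $k$ for the measure $\tau^{\ell+N/2-1}(p-\tau)^{1-a}\,\d\tau$ on $(0,p)$. Integrating in polar coordinates, we see that $\mathcal V_n$ is the orthogonal sum of the spaces $\pi_{\ell,k}(|x|^2)\cH_\ell$ with $\ell+2k=n$. Harmonics of different degrees are independent on $S$. So $P$ involves only indices in
$$\cR:=\{(\ell,k):\pi_{\ell,k}(1)=0\}.$$
For a sphere with centre $x_0$ and radius $r$, this means that
\begin{equation}\label{rep}
P(x_0+x)=\sum_{(\ell,k)\in\cR}r^{2k}\pi_{\ell,k}\big(|x|^2/r^2\big)H_{\ell,k}(x),\qquad H_{\ell,k}\in\cH_\ell .
\end{equation}

No index with $k=0$ lies in $\cR$. Neither does $(0,1)$, because the zero of $\pi_{0,1}$ is the mean of its measure, namely $(N+2a)/(N+4-2a)<1$. So, for the unit sphere, $P$ is orthogonal in $L^2(w)$ to $1$ and to $|x|^2$. This proves \eqref{orth}.

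\emph{Step 3: uniqueness of the sphere.} We use three standard facts \cite{Szego}. The zeros of $\pi_{\ell,k}$ lie in $(0,p)$. The polynomials $\pi_{\ell,k}$ and $\pi_{\ell,k+1}$ have no common zero. Finally, Christoffel's formula gives
$$\tau\,\pi_{\ell+1,k}(\tau)=\pi_{\ell,k+1}(\tau)-\frac{\pi_{\ell,k+1}(0)}{\pi_{\ell,k}(0)}\,\pi_{\ell,k}(\tau).$$
It follows that at most one of $\pi_{\ell+1,k}$, $\pi_{\ell,k+1}$ and $\pi_{\ell,k}$ vanishes at $1$. Thus
\begin{equation}\label{neigh}
(\ell,k)\in\cR\quad\Longrightarrow\quad(\ell,k-1),\ (\ell-1,k),\ (\ell+1,k-1)\notin\cR .
\end{equation}

Every polynomial is in a unique way a sum of elements of the spaces $|x|^{2k}\cH_\ell$. We call $(\ell,k)$ the type of such a summand. Let $n=\deg P$, and let $P_n$ be the leading homogeneous part of $P$. By \eqref{rep}, the homogeneous parts of degrees $n$ and $n-1$ of $P(x_0+\cdot)$ contain only types in $\cR$.

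Suppose that \eqref{rep} holds for two spheres whose centres differ by $e$. The two parts of degree $n-1$ differ by $e\cdot\nabla P_n$, which therefore contains only types in $\cR$. On the other hand, $(e\cdot x)\cH_\ell\subset\cH_{\ell+1}+|x|^2\cH_{\ell-1}$, so $e\cdot\nabla$ turns the type $(\ell,k)$ into the types $(\ell+1,k-1)$ and $(\ell-1,k)$. By \eqref{neigh}, $e\cdot\nabla P_n=0$. But $P_n$ is non-zero and divisible by $|x|^2$, since $k\geq1$ on $\cR$. Such a polynomial is not constant in any direction, so $e=0$.

Now choose $(\ell,k)$ with $\ell+2k=n$ and $H_{\ell,k}\neq0$. This harmonic is determined by $P_n$. Since $(\ell,k-1)\notin\cR$, the summand of type $(\ell,k-1)$ in \eqref{rep} is $-\beta r^2|x|^{2k-2}H_{\ell,k}$, where $\beta>0$ is the sum of the zeros of $\pi_{\ell,k}$. So the two radii are equal as well.
\end{proof}

We can now identify all hypersurfaces for which the obstruction occurs.

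\begin{proposition}\label{rigid}
Suppose that some non-zero $P\in\cN$ satisfies $\sigma P\geq0$. Then $\Sigma$ is a hyperplane.
\end{proposition}

\begin{proof}
\emph{Step 1: every component of $\Sigma$ is a sphere or a hyperplane.} The order of vanishing of $P$ is upper semicontinuous and takes finitely many values. So it is locally constant on a dense open subset of $\Sigma$. Let $y_*$ be a point of this subset, $q$ the order there, $\nu$ the unit normal at $y_*$ pointing into $\Omega$, and $\delta$ the signed distance to $\Sigma$, positive in $\Omega$. Near $y_*$ we have $P=\delta^qg_0$, with $g_0$ smooth and $g_0(y_*)\neq0$. Since $\sigma P\geq0$, the order $q=2k+1$ is odd. Using $|\nabla\delta|=1$, we find by induction that
\begin{equation}\label{orders}
\Delta^jP=\delta^{q-2j}g_j,\qquad g_j\text{ smooth},\quad g_j(y_*)\neq0,\qquad0\leq j\leq k .
\end{equation}

Let $e$ be a unit tangent vector at $y_*$. Write the corresponding normal section of $\Sigma$ as
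$$y(\tau)=y_*+\tau e+f(\tau)\nu,\qquad f(\tau)=\frac{\kappa}2\tau^2+\frac{\kappa_1}6\tau^3+O(\tau^4).$$
For small $h$, take $y=y(-(1-\theta)h)$ and $y'=y(\theta h)$. Then
$$z:=\theta y+(1-\theta)y'=y_*+D\nu,\qquad s:=\theta^2|y-y'|^2=\theta^2h^2+O(h^4),$$
where
\begin{equation}\label{D}
\delta(z)=D=\theta(1-\theta)\Big(\frac\kappa2h^2+\frac{(2\theta-1)\kappa_1}6h^3\Big)+O(h^4).
\end{equation}
Since $P\in\cN$, Taylor's formula shows that $U_P(z,s)=\Psi_P(y,y')$ is $O(|h|^M)$ for every $M$. By \eqref{orders}, all terms of the sum in \eqref{U} other than $j=k$ and $j=k+1$ are $O(h^{2k+4})$. After dividing by $s^k$, we are left with
$$g_k(y_*)\,D+\frac{\Delta^{k+1}P(y_*)}{4(k+1)(b+k)}\,\theta^2h^2=O(h^4).$$
We compare this with \eqref{D} and recall that $\theta\neq1/2$. It follows that $\kappa$ does not depend on $e$, and that $\kappa_1=0$.

If $N\geq3$, this shows that the umbilic points are dense, so $\Sigma$ is totally umbilic. If $N=2$, then $\kappa_1$ is the derivative of the curvature with respect to arc length, so the curvature is locally constant. In both cases each component of $\Sigma$ lies in a sphere or a hyperplane. It is open and closed there, so it is the whole sphere or hyperplane.

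\emph{Step 2: conclusion.} By analyticity, $\Psi_P=0$ on $\Sigma_0\times\Sigma_0$ for each component $\Sigma_0$. If $\Sigma_0$ is a hyperplane, this says that $U_P(z,s)=0$ for all $z\in\Sigma_0$ and $s\geq0$. Then every $\Delta^jP$ vanishes on $\Sigma_0$, and hence so does every normal derivative of $P$ of even order. Thus $P$ is odd with respect to $\Sigma_0$.

By Lemma \ref{sphere}, two components cannot both be spheres. If one component is a sphere $S$ and another is a hyperplane, then the mirror image $S'$ of $S$ is a different sphere. Since $P$ is odd, $\Psi_P=0$ on $S'\times S'$, which again contradicts Lemma \ref{sphere}. If two components are hyperplanes, then they are parallel and $P$ is periodic in the normal direction. Being a polynomial, it is constant in that direction, and so it is zero.

Hence $\Sigma$ is connected. If it were a sphere, then $\sigma P\geq0$ would make the integrand in \eqref{orth} of one sign, and $P$ would vanish identically. So $\Sigma$ is a hyperplane.
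\end{proof}

\begin{proposition}\label{cancel}
Suppose that $\Sigma$ is not a hyperplane. Then there are $\phi\in\cM$ and $g\in\cC$ such that $Lg+B(\phi)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a zero of $B$ with enough atoms.} Call a finite set $\Gamma\subset\Sigma$ \emph{determining} if $\bigcap_{y\in\Gamma}\cN_y=\cN$. In a local chart of $\Sigma$, the Taylor coefficients of $\Psi_P(y,\cdot)$ at $y$ are linear functionals of $P$ which depend continuously on $y$. As $y$ varies over $\Sigma$, they span the annihilator of $\cN$, which is non-trivial because $1\notin\cN$. Choose a basis among them. The base points of these functionals form a determining set. If the base points are moved slightly, the functionals remain independent, so they remain a basis. Since $\Sigma$ has no isolated points, there are arbitrarily many pairwise disjoint non-empty determining sets.

Let $n_0=\dim V$. Take $2n_0+1$ such sets and list their points as $y_1,\dots,y_M$. Consider the measures
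$$\sum_{i=1}^Mf(i)\,\delta_{y_i},\qquad f\text{ a polynomial in one variable of degree at most }2n_0 .$$
They form a space of dimension $2n_0+1$, and those which lie in $\cM$ form a subspace of dimension at least $n_0+1$. On this subspace $B$ is odd and continuous. By the Borsuk--Ulam theorem, it contains some $\phi_0\neq0$ with $B(\phi_0)=0$. At most $2n_0$ of the weights of $\phi_0$ vanish, so its atoms include a whole determining set.

\emph{Step 2: perturbation.} By \eqref{open}, $K:=L(\cC)$ is an open convex cone in $V$. By dominated convergence, for $\psi\in\cM$ we have, as $\tau\to0$,
$$B(\phi_0+\tau\psi)=\tau B'\psi+o(\tau),\qquad B'\psi:=p\,L\big(|\cG\phi_0|^{p-1}\cG\psi\big).$$

Suppose that the subspace $B'(\cM)$ does not meet $K$. By the Hahn--Banach theorem there is $P\in\cP_m$ which annihilates $B'(\cM)$ and satisfies $\int Pg>0$ for all $g\in\cC$. We may add to $g$ an arbitrarily large bump function having the sign of $\sigma$, so $\sigma P\geq0$. By Lemma \ref{singular} and Step 1, $P\in\cN$. This contradicts Proposition \ref{rigid}.

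Hence there is $\psi\in\cM$ with $-B'\psi\in K$. Since $K$ is an open cone, $-B(\phi_0+\tau\psi)\in K$ for small $\tau>0$. We take $\phi=\phi_0+\tau\psi$.
\end{proof}

It only remains to smooth the Dirac masses.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\phi=\sum_ic_i\delta_{y_i}$, with all $c_i\neq0$, and $g$ be given by Proposition \ref{cancel}. For small $\varepsilon>0$, choose smooth probability densities $\chi_{i,\varepsilon}$ supported within distance $\varepsilon$ of $y_i$, in the open set where $\sigma=\sgn c_i$. Set $\phi_\varepsilon:=\sum_ic_i\chi_{i,\varepsilon}$. Then
$$\sigma\phi_\varepsilon\geq0,\qquad\phi_\varepsilon=0\text{ on }\Sigma,\qquad\|\phi_\varepsilon\|_Y\lesssim1,\qquad L\phi_\varepsilon=O(\varepsilon).$$

We claim that $\cS\phi_\varepsilon\to\cG\phi$ in $X$. The difference is $\cG(\phi_\varepsilon-\phi-JL\phi_\varepsilon)$. By Lemma \ref{pointwise}, it is $O(\varrho^{-N-m-1})$ outside a fixed bounded set, uniformly in $\varepsilon$, and this majorant lies in $X$. On bounded sets the difference tends to zero in $L^p$, because $G\in L^p((0,T)\times\R^N)$, translations are continuous in that space, and $L\phi_\varepsilon\to0$. This proves the claim.

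Apply Proposition \ref{fixed} to $h=\varepsilon\phi_\varepsilon+\varepsilon^pg$, and let $u$ be the resulting global solution. By \eqref{close} and the claim, $u/\varepsilon\to\cG\phi$ in $X$. So \eqref{lip} gives $LF(u)=\varepsilon^pB(\phi)+o(\varepsilon^p)$. Since $p<2$,
$$L\big(h+F(u)\big)=O(\varepsilon^2)+\varepsilon^p\big(Lg+B(\phi)\big)+o(\varepsilon^p)=o(\varepsilon^p).$$
By \eqref{datum}, the initial value of $u$ is
$$u_0=\varepsilon\phi_\varepsilon+\varepsilon^p\big(g+Jk_\varepsilon\big),\qquad k_\varepsilon\to0 .$$
For small $\varepsilon$ the second term lies in $\cC$ by \eqref{open}, and adding the first term does not change its sign. Thus $u_0$ is a Schwartz function satisfying \eqref{sign}.
\end{proof}

\end{document}
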